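\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\om}{\omega}
\newcommand{\al}{\alpha}
\newcommand{\sse}{\subseteq}
\newcommand{\re}{{\restriction}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\AR}{\mathcal{AR}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\AD}{\mathrm{AD}}
\newcommand{\DC}{\mathrm{DC}}
\newcommand{\RU}{\mathrm{RU}}
\newcommand{\OD}{\mathrm{OD}}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\lefin}{\le_{\mathrm{fin}}}
\DeclareMathOperator{\depth}{depth}

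\begin{document}

\title{Barren extensions and partition cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dobrinen and Hathaway, extending work of Henle, Mathias, and Woodin,
showed that forcing with certain topological Ramsey spaces over a model
of determinacy adds no new sets of ordinals and preserves strong
partition cardinals. We determine exactly when this happens. Under
$\AD^+$ or $\AD_\bR$, the following are equivalent for a generic
extension by any axiomatized topological Ramsey space: it has no new
reals; it is barren; it preserves all partition relations on uncountable
cardinals below $\Theta$; it has the perfect set property. This answers
three of their questions. In particular, the algebras
$\cP(\om^\al)/\Fin^{\otimes\al}$ preserve strong partition cardinals.
Over $L(\cP(\bR))$, so do balanced Suslin forcings, such as the one
adding a Hamel basis. Barrenness alone is not sufficient: there is a
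$\sigma$-closed analytic forcing which is barren and destroys
$\om_1\to(\om_1)^\om_2$.
\end{abstract}

\maketitle

\section{Introduction}

Henle, Mathias, and Woodin \cite{HMW} discovered that a Ramsey
ultrafilter can be added to a model of determinacy without disturbing
the combinatorics of its ordinals. Call a generic extension $V[G]$
\emph{barren} if every function in $V[G]$ from an ordinal into $V$
belongs to $V$. Write $[\kappa]^\lambda$ for the set of subsets of
$\kappa$ of order type $\lambda$. The relation
\[
\kappa\to(\kappa)^\lambda_\mu
\]
says that each $c:[\kappa]^\lambda\to\mu$ is constant on $[H]^\lambda$
for some $H\in[\kappa]^\kappa$. An uncountable cardinal $\kappa$ is a
\emph{strong partition cardinal} if this holds for $\lambda=\kappa$ and
all $\mu<\kappa$. By a theorem of Martin, $\AD$ implies that $\om_1$ is
one. As usual, $\Theta$ is the supremum of the ordinals onto which the
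reals can be mapped.

\begin{theorem}[Henle, Mathias, and Woodin, \cite{HMW}]
Assume $\AD+V=L(\bR)$. Forcing with $([\om]^\om,\sse^*)$ is barren and
preserves the strong partition cardinals below $\Theta$.
\end{theorem}

Dobrinen and Hathaway carried this over to many forcings which add
non-Ramsey ultrafilters. Their main theorem is the following; we will not
need the definitions of its technical hypotheses.

\begin{theorem}[Dobrinen and Hathaway, {\cite[Theorem 1.5]{DH}}]
\label{thm.DH}
Assume $\AD_\bR$ or $\AD^++V=L(\cP(\bR))$. Let $\cR$ be an axiomatized
topological Ramsey space with a $\sigma$-closed extended coarsening
$\le^*$ satisfying the Left-Right Axiom. Then forcing with $\cR$ is
barren. If all $=^*$-classes are countable, then it also preserves
$\kappa\to(\kappa)^\lambda_\mu$ for
$0<\lambda=\om\lambda\le\kappa<\Theta$ and $2\le\mu<\kappa$.
\end{theorem}

The countability requirement already excludes
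$\cP(\om\times\om)/\Fin^{\otimes2}$. Questions 7.1, 7.2 and 7.4 of
\cite{DH} ask whether this algebra and its higher analogues preserve
strong partition cardinals, whether every topological Ramsey space does,
and which spaces preserve the perfect set property. The last property was
obtained over Solovay models by Di Prisco and Todorcevic \cite{DT} for
$([\om]^\om,\sse^*)$, and by Mijares \cite{Mij} for a class of
topological Ramsey spaces. Our first theorem answers all three questions.

\begin{theorem}\label{thm.main}
Assume $\AD^+$ or $\AD_\bR$. Let $(\cR,\le,r)$ be an axiomatized
topological Ramsey space, and let $G$ be $(\cR,\le)$-generic over $V$.
The following are equivalent.
\begin{enumerate}
\item $V[G]$ has no new reals.
\item $V[G]$ is barren.
\item Whenever $\kappa<\Theta$ is an uncountable cardinal,
$2\le\lambda\le\kappa$, $2\le\mu<\kappa$, and
$\kappa\to(\kappa)^\lambda_\mu$ holds in $V$, it holds in $V[G]$.
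\item In $V[G]$, some uncountable cardinal $\kappa$ satisfies
$\kappa\to(\kappa)^\om_2$.
\item In $V[G]$, every uncountable set of reals has a perfect subset.
\end{enumerate}
\end{theorem}

A $\sigma$-closed forcing on the reals satisfies (1). So the Left-Right
Axiom, the countability of the $=^*$-classes, and the restriction
$\lambda=\om\lambda$ can all be dropped from Theorem \ref{thm.DH}, and
$\sigma$-closure can be weakened to a condition which is also necessary.
Milliken's space of strong subtrees fails (1), so the answer to
Question 7.2 as posed is negative.

Theorem \ref{thm.main} suggests that Ramsey theory might be irrelevant,
and that \emph{every} barren forcing preserves strong partition
cardinals. We show that this is true for the balanced forcings of Larson
and Zapletal \cite{LZ}, who proved that these give barren extensions of
the Solovay model, and that it is false in general.

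\begin{theorem}\label{thm.balanced}
Assume $\AD^++V=L(\cP(\bR))$. Let $\bP$ be a Suslin forcing which is
balanced in every transitive model of $\mathrm{ZFC}+\mathrm{CH}$
containing its code. Then $\bP$ is barren, and it preserves
$\kappa\to(\kappa)^\lambda_\mu$ whenever $\kappa<\Theta$ is a cardinal,
$0<\lambda=\om\lambda\le\kappa$ and $2\le\mu<\kappa$.
\end{theorem}

\begin{theorem}\label{thm.counter}
Assume $\AD^++V=L(\cP(\bR))$. There is a $\sigma$-closed $\Sigma^1_1$
quasi-order on a Borel set of reals which is barren and which adds a
$2$-coloring of $[\om_1]^\om$ with no infinite homogeneous set.
\end{theorem}

Section \ref{sec.back} contains background. Theorem \ref{thm.main} is
proved in Sections \ref{sec.barren}--\ref{sec.psp}. The proofs in
\cite{HMW} and \cite{DH} amalgamate the homogeneous sets attached to the
conditions in one $=^*$-class, which is where countability is used. We
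show instead that below a suitable condition, each of these homogeneous
sets contains one of countably many fixed sets of size $\kappa$.
Theorems \ref{thm.balanced} and \ref{thm.counter} are proved in Sections
\ref{sec.bal} and \ref{sec.counter}, which are independent of Sections
\ref{sec.barren}--\ref{sec.psp} except for one remark on regularity.

\section{Background: Topological Ramsey spaces and uniformization}
\label{sec.back}

We work in ZF. Both $\AD^+$ and $\AD_\bR$ imply $\DC_\bR$. We use freely
the following consequences of $\AD$ (see \cite{Kan}). There is no
$\om_1$-sequence of distinct reals, so $\om_1$ is inaccessible in every
inner model of ZFC. Every uncountable set of reals has a perfect subset.
If $\kappa<\Theta$, then $\cP(\kappa)$ is a surjective image of the
reals, by the Coding Lemma.

\subsection{Topological Ramsey spaces}
Let $\le$ be a quasi-order on $\cR$, and let $r_n(X)$ be the $n$-th
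approximation to $X\in\cR$. As in \cite{DH}, the set $\AR$ of all
approximations is taken to be countable. Write $|a|=n$ if $a=r_n(X)$ for
some $X$, write $\sqsubseteq$ for the initial segment relation, and put
\[
[a,X]=\{Y\le X: r_{|a|}(Y)=a\},\qquad [n,X]=[r_n(X),X].
\]
The triple $(\cR,\le,r)$ is an \emph{axiomatized topological Ramsey
space} if $\cR$ is closed in $\AR^\om$ and satisfies the axioms of
Todorcevic \cite{Tod}:
\begin{itemize}
\item[\bf A.1] $r_0(X)=\emptyset$; $X$ is determined by its
approximations; and $r_n(X)=r_m(Y)$ implies $n=m$ and $r_k(X)=r_k(Y)$ for
$k<n$.
\item[\bf A.2] There is a quasi-order $\lefin$ on $\AR$ in which each
element has finitely many predecessors, such that $Y\le X$ iff
$\forall n\,\exists m\ r_n(Y)\lefin r_m(X)$, and such that
$a\sqsubseteq b\lefin c$ implies $a\lefin d$ for some $d\sqsubseteq c$.
\end{itemize}
Let $\depth_X(a)$ be the least $n$ with $a\lefin r_n(X)$, and let
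$\AR\re X$ be the set of those $a$ for which it exists. For
$a\in\AR\re X$ and $n=\depth_X(a)$:
\begin{itemize}
\item[\bf A.3] $[a,Y]\ne\emptyset$ for all $Y\in[n,X]$. If $Y\le X$ and
$[a,Y]\neq\emptyset$, then $\emptyset\ne[a,Y']\sse[a,Y]$ for some
$Y'\in[n,X]$.
\item[\bf A.4] For each $2$-coloring of $\AR$ there is $Y\in[n,X]$ such
that $\{r_{|a|+1}(Z):Z\in[a,Y]\}$ is monochromatic.
\end{itemize}

Fix such a space until the end of Section \ref{sec.psp}. Note that
$a\in\AR\re X$ iff $[a,X]\neq\emptyset$, in which case we call $[a,X]$ a
\emph{neighborhood}. The words Borel and continuous refer to the Polish
topology inherited from $\AR^\om$. A set $S\sse\cR$ is \emph{Ramsey} if
each neighborhood $[a,X]$ has a member $Y$ with $[a,Y]\sse S$ or
$[a,Y]\cap S=\emptyset$. It is \emph{null} if the second alternative can
always be arranged. No neighborhood is null, and a Ramsey set which is
not null contains a neighborhood. Borel sets are Ramsey by the Abstract
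Ellentuck Theorem \cite[Theorem 5.4]{Tod}. Each instance of this is
$\mathbf\Sigma^1_2$, so it holds in ZF by absoluteness.

\begin{definition}
A property $\Phi(a,X)$ of pairs with $a\in\AR\re X$ is \emph{purely
dense} if
\begin{itemize}
\item[(i)] $\Phi(a,X)$ and $\emptyset\ne[a,Y]\sse[a,X]$ imply
$\Phi(a,Y)$, and
\item[(ii)] each neighborhood $[a,X]$ has a member $Y$ satisfying
$\Phi(a,Y)$.
\end{itemize}
We say that $X$ \emph{diagonalizes} $\Phi$ if $\Phi(a,X)$ holds for all
but finitely many $a\in\AR\re X$.
\end{definition}

If $X$ diagonalizes $\Phi$ and $Y\le X$, then $\Phi(r_n(Y),X)$ holds for
all large $n$. The next lemma is the usual fusion argument; compare
\cite[Section 2]{Y2}.

\begin{lemma}[$\DC_\bR$]\label{lem.fusion}
If $\Phi$ is purely dense, then the set of $X$ which do not diagonalize
$\Phi$ is null. The null sets form a $\sigma$-ideal.
\end{lemma}

\begin{proof}
Given a neighborhood $[s,X]$, let $n=|s|$ and take $X_n\in[s,X]$. Suppose
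$X_k$ has been chosen. Only finitely many $a$ have
$\depth_{X_k}(a)=k$, and their depth is the same in all members of
$[k,X_k]$. Applying (ii) and {\bf A.3} to each of them in turn, we get
$X_{k+1}\in[k,X_k]$ such that $\Phi(a,X_{k+1})$ holds for all of them.
The limit $Y$ of the $X_k$ lies in $\cR$, and in each $[k,X_{k+1}]$ by
{\bf A.2}. By (i), $\Phi(a,Y)$ holds whenever $\depth_Y(a)\ge n$. If
$Z\in[s,Y]$ and $\depth_Z(a)\ge n$, then $\depth_Y(a)\ge n$, and so
$\Phi(a,Z)$ holds. Hence every member of $[s,Y]$ diagonalizes $\Phi$.

Given null sets $N_k$, let $\Phi(a,X)$ say that $[a,X]$ is disjoint from
$N_0\cup\dots\cup N_{|a|}$. This is purely dense, and no member of
$\bigcup_kN_k$ diagonalizes it.
\end{proof}

\subsection{Uniformization}
Let $\RU$ be the conjunction of $\DC_\bR$, the statement that all subsets
of $\cR$ are Ramsey, and the following statement. If $[a,X]$ is a
neighborhood and all sections of $A\sse[a,X]\times\om^\om$ over $[a,X]$
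are nonempty, then for some $Y\in[a,X]$ there is a function on $[a,Y]$
whose graph is contained in $A$. The next proposition is essentially
proved in \cite{DH}, following \cite{Mat}. We include the argument to
make clear that no coarsening is involved.

\begin{proposition}\label{prop.RU}
Each of $\AD^+$ and $\AD_\bR$ implies $\RU$.
\end{proposition}

\begin{proof}
Under $\AD_\bR$ every relation on the reals can be uniformized, and every
subset of $\cR$ is Ramsey \cite[Lemma 3.9]{DH}. The latter also follows
from the characterization of Ramsey sets by the Kastanas game in
\cite{Y1}.

Assume $\AD^+$. We show that each $A$ as above has a \emph{Borel}
uniformization on some $[a,Y]$. Applied to characteristic functions, this
also shows that all sets are Ramsey. The existence of a counterexample
for $[a,X]$ is a $\mathbf\Sigma^2_1$ statement, so by Woodin's basis
theorem (see \cite{ST}), applied in $L(\cP(\bR))$, we may assume that
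$A=p[T]$ is Suslin.

Let $N=L[T,t]$, where the real $t$ codes the space and $X$. The axioms
hold in $N$ by Shoenfield absoluteness. Let $\mathbb M$ be the Mathias
forcing of $N$, consisting of the pairs $(b,W)\in N$ with
$b\in\AR\re W$, ordered by inclusion of the sets $[b,W]$. Its generic
filters have the form $G_Y=\{(b,W):Y\in[b,W]\}$, and if $G_Y$ is generic
over $N$ then so is $G_Z$ for every $Z\le Y$ \cite[Section 3]{Y2}. Since
$\cP(\mathbb M)\cap N$ is countable, there is $Y\in[a,X]$ with $G_Y$
generic. For $Z\in[a,Y]$, the section of $T$ at $Z$ is ill-founded in
$V$, and hence in $N[G_Z]$. Let $\dot y\in N$ name the real coordinate of
its leftmost branch. Then $Z\mapsto\dot y^{G_Z}$ is a Borel
uniformization of $A$ on $[a,Y]$.
\end{proof}

\section{No new sets of ordinals}\label{sec.barren}

The first result of this section is a form of the principle EP of
\cite{HMW}. A version for $=^*$-invariant sets is proved in
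\cite[Section 4]{DH}, and the use of the boundedness theorem comes from
these papers. It is essential for us that no invariance is required.

\begin{proposition}[$\RU$]\label{prop.add}
Every well-ordered union of null sets is null.
\end{proposition}

\begin{proof}
Let $\theta$ be least such that some union $\bigcup_{\al<\theta}N_\al$ of
null sets is not null. Then $\theta$ is a limit ordinal, and the union
contains a neighborhood $[s,X]$. For $Y\in[s,X]$, let $\varphi(Y)$ be the
least $\al$ with $Y\in N_\al$. By the minimality of $\theta$, the set
$\{Z:\varphi(Z)\le\varphi(Y)\}$ is null. So for each $n\ge|s|$ there is
$Z\in[n,Y]$ with $\varphi(Z)>\varphi(Y)$. Uniformizing sequences of such
witnesses and shrinking $X$, we get functions $F_n$ on $[s,X]$, for
$n\ge|s|$, with
\[
F_n(Y)\in[n,Y]\quad\text{and}\quad\varphi(F_n(Y))>\varphi(Y).
\]
Code $\langle F_n\rangle$ as one function $F:\cR\to2^\om$, constant off
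$[s,X]$. For each $k$, the property that the $k$-th bit of $F$ is
constant on $[a,Y]$ is purely dense, since all sets are Ramsey. By Lemma
\ref{lem.fusion}, some $X'\in[s,X]$ diagonalizes all of these properties.
Then each $F_n$ is continuous on $[s,X']$.

For $Y,Z\in[s,X']$, put $Y\prec Z$ iff $Z=F_n(Y)$ for some $n$. This
relation is Borel, and it is well-founded because $\varphi$ increases
along it. So its rank function $\rho$ has countable range
\cite[Theorem 31.1]{Kec}. By Lemma \ref{lem.fusion}, some level set of
$\rho$ is not null, and so contains a neighborhood $[t,W]$. Take
$Y\in[t,W]$ and $n\ge|s|,|t|$. Then $F_n(Y)\in[n,Y]\sse[t,W]$, although
$\rho(F_n(Y))>\rho(Y)$. This is a contradiction.
\end{proof}

\begin{cor}[$\RU$]\label{cor.diag}
If $\langle\Phi_\al:\al<\theta\rangle$ is a sequence of purely dense
properties, then the set of $X$ which diagonalize every $\Phi_\al$ is
dense in $(\cR,\le)$.
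\end{cor}

\begin{proof}
Its complement is null by Lemma \ref{lem.fusion} and Proposition
\ref{prop.add}.
\end{proof}

It follows that each new well-ordered sequence is computed from a real.

\begin{theorem}[$\RU$]\label{thm.read}
Let $G$ be $(\cR,\le)$-generic, and let $h\in V[G]$ be a function from an
ordinal $\theta$ into $V$. There are a family
$\langle v_a:a\in\AR\rangle\in V$ of partial functions on $\theta$ and a
set $z\sse\AR$ in $V[G]$ such that $h=\bigcup_{a\in z}v_a$. In
particular, if $V[G]$ has no new reals, then it is barren.
\end{theorem}

\begin{proof}
Let $\dot h$ name $h$. Let $\Phi_\al(a,X)$ say that either no member of
$[a,X]$ decides $\dot h(\al)$, or all members of $[a,X]$ force the same
value for it. This is purely dense, for if $Y\in[a,X]$ decides
$\dot h(\al)$ then the second alternative holds for $[a,Y]$. By Corollary
\ref{cor.diag}, some $X\in G$ diagonalizes every $\Phi_\al$.

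Put $v_a(\al)=v$ if $[a,X]$ is nonempty and all its members force
$\dot h(\al)=\check v$. Let $z=\{a:G\cap[a,X]\ne\emptyset\}$. Clearly
$v_a\sse h$ for $a\in z$. Given $\al$, take $Y\le X$ in $G$ deciding
$\dot h(\al)$, and take $n$ such that $\Phi_\al(a,X)$ holds for
$a=r_n(Y)$. Then $a\in z$, and $v_a(\al)$ is defined since $Y\in[a,X]$.
\end{proof}

\begin{cor}[$\RU$]\label{cor.cover}
In $V[G]$, each countable subset of $V$ is contained in a set which is
countable in $V$. In particular, $\om_1$ is preserved. If $\kappa$ is
regular and uncountable in $V[G]$, then each $H\in[\kappa]^\kappa$ in
$V[G]$ has a subset of order type $\kappa$ which lies in $V$.
\end{cor}

\begin{proof}
If $h$ has domain $\om$, then its range is covered by the values
$v_a(n)$. If $h$ is the characteristic function of $H$, then $H$ is the
union of the countably many sets $v_a^{-1}\{1\}$ for $a\in z$, and one of
these is unbounded in $\kappa$.
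\end{proof}

\section{Preservation of strong partition cardinals}\label{sec.part}

Recall that a cardinal satisfying $\kappa\to(\kappa)^\lambda_2$, where
$2\le\lambda\le\kappa$, is regular. To see this, split $\kappa$ into
$\operatorname{cf}\kappa$ bounded intervals, and color each set according
to whether its two least elements lie in the same interval.

\begin{theorem}[$\RU$]\label{thm.part}
Let $\kappa$ be an uncountable cardinal such that $[\kappa]^\kappa$ is a
surjective image of the reals. Suppose $\kappa\to(\kappa)^\lambda_\mu$,
where $2\le\lambda\le\kappa$ and $2\le\mu<\kappa$. If $X_0\in\cR$ forces
that there are no new reals, then it forces
$\kappa\to(\kappa)^\lambda_\mu$.
\end{theorem}

\begin{proof}
By Theorem \ref{thm.read}, $X_0$ forces that the extension is barren, so
$[\kappa]^\lambda$ gains no new members. It suffices to show that if
$X_1\le X_0$ forces $\dot c:[\kappa]^\lambda\to\mu$, then some
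$Y\le X_1$ forces that $\dot c$ has a homogeneous set of order type
$\kappa$.

For each $Y\le X_1$, color $f\in[\kappa]^\lambda$ according to whether
$Y$ decides $\dot c(f)$. This coloring has a homogeneous set in
$[\kappa]^\kappa$, and such sets are coded by reals. By $\RU$, after
shrinking $X_1$ we have a function $Y\mapsto H_Y$ choosing one for each
$Y\le X_1$. Put $H_Y=\emptyset$ for all other $Y$.

For $\al<\kappa$, let $\Phi_\al(a,X)$ say that the truth value of
$\al\in H_Y$ is the same for all $Y\in[a,X]$. This is purely dense since
all sets are Ramsey. Let $X\le X_1$ diagonalize every $\Phi_\al$, and for
$a\in\AR\re X$ let
\[
K_a=\bigcap_{Y\in[a,X]}H_Y.
\]
For $Y\le X$ and $\al\in H_Y$, we have $\Phi_\al(r_n(Y),X)$ for some $n$,
and then $\al\in K_{r_n(Y)}$. Therefore
\begin{equation}\label{eq.union}
H_Y=\bigcup_{n<\om}K_{r_n(Y)}\qquad\text{for all }Y\le X.
\end{equation}

For each $a$ such that $K_a$ has order type $\kappa$, let $f_a$ consist
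of the first $\lambda$ elements of $K_a$. There are countably many $f_a$,
so by barrenness some $Y\le X$ decides all the values $\dot c(f_a)$.
Since $\kappa$ is regular and uncountable, \eqref{eq.union} gives an $a$
such that $K_a\sse H_Y$ has order type $\kappa$. Thus $Y$ decides
$\dot c$ at one member of $[H_Y]^\lambda$, namely $f_a$. By the choice of
$H_Y$, it decides $\dot c$ at all of them. Apply
$\kappa\to(\kappa)^\lambda_\mu$ in $V$ to the decided values, to get a
homogeneous $H\in[H_Y]^\kappa$. Then $Y$ forces that $H$ is homogeneous
for $\dot c$.
\end{proof}

The converse uses a coloring of Chan and Jackson
\cite[Lemma 2.10]{CJ}.

\begin{proposition}[$\RU$]\label{prop.conv}
If $\kappa\to(\kappa)^\om_2$ holds in $V[G]$ for some uncountable
cardinal $\kappa$ of $V[G]$, then $V[G]$ has no new reals.
\end{proposition}

\begin{proof}
Color $f\in[\kappa]^\om$ according to whether $f\in V$. By Corollary
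\ref{cor.cover}, a homogeneous set of order type $\kappa$ contains some
$f\in[\kappa]^\om\cap V$. So every infinite subset of $f$ lies in $V$,
and hence so does every subset of $\om$.
\end{proof}

\section{The perfect set property}\label{sec.psp}

\begin{proposition}[$\RU$]\label{prop.psp}
Suppose the perfect set property holds in $V$. Then it holds in $V[G]$ if
and only if $V[G]$ has no new reals.
\end{proposition}

\begin{proof}
Let $X_0$ force that there are no new reals and that $\dot A\sse2^\om$.
For $Y\le X_0$ put $A_Y=\{x:Y\Vdash\check x\in\dot A\}$. If some $A_Y$ is
uncountable, then it has a perfect subset. This set gains no new points,
so $Y$ forces that $\dot A$ has a perfect subset.

Otherwise, $\RU$ gives $X_1\le X_0$ and functions $e_n:\cR\to2^\om$ with
$A_Y\sse\{e_n(Y):n<\om\}$ for all $Y\le X_1$. Let $\Phi_n(a,X)$ say that
either $e_n$ is constant on $[a,X]$, or there is no $Z\in[a,X]$ such that
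$e_n$ is constant on $[a,Z]$. This is purely dense. Let $X\le X_1$
diagonalize every $\Phi_n$. Let $B$ be the countable set of all $x$ such
that some $e_n$ is constantly $x$ on some neighborhood $[a,X]$.

Suppose $Y\le X$ and $x\in A_Y$. Then $x\in A_Z$ for all $Z\le Y$, so the
sets $\{Z\le Y:e_n(Z)=x\}$ cover $[\emptyset,Y]$. One of them is not
null, and so contains a neighborhood. Let $Z$ belong to that
neighborhood, and let $a=r_k(Z)$ for $k$ large. Then $e_n$ is constantly
$x$ on $[a,Z]$, and $\Phi_n(a,X)$ holds. Hence $e_n$ is constantly $x$ on
$[a,X]$, and $x\in B$. Thus $X$ forces $\dot A\sse\check B$. This proves
one direction.

Conversely, suppose the perfect set property holds in $V[G]$. By
Corollary \ref{cor.cover}, $2^\om\cap V$ is uncountable there, so it has
a perfect subset $P$. By the same corollary, there is a sequence
$\langle x_n:n<\om\rangle\in V$ such that $D=P\cap\{x_n:n<\om\}$ is dense
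in $P$. We show that each $z\in2^\om\cap V[G]$ lies in $V$, by the coding
method of Groszek and Slaman \cite{GS}.

Start with $u_0,u_1,u_2\in D$ and mark one of the three indices. At stage
$s$, let $i$ be the marked index. Let $j$ be the smaller unmarked index
if $z(s)=0$, and the larger one otherwise. Choose a position $m$, beyond
those chosen earlier, such that the first $x_n$ which agrees with $u_i$
below $m$ equals $u_i$, and such that some $u\in D$ first differs from
$u_j$ at $m$. This is possible because $P$ is perfect. Replace $u_j$ by
$u$, and move the mark to $j$.

The three coordinates converge to $y_0,y_1,y_2\in P\sse V$. Suppose we
know the two unmarked reals $u_k$ at stage $s$. The first position at
which one of them differs from the corresponding $y_k$ is $m$, and the
one which differs there is $u_j$. This reveals $z(s)$. From $y_i\re m$
and $\langle x_n\rangle$ we recover $u_i$, so we know the two unmarked
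reals at stage $s+1$. This recursion takes place in $V$, so $z\in V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}]
$\RU$ holds by Proposition \ref{prop.RU}. Theorem \ref{thm.read} gives
(1)$\Leftrightarrow$(2), and Theorem \ref{thm.part} with the Coding Lemma
gives (1)$\Rightarrow$(3). Since $\om_1\to(\om_1)^\om_2$ holds in $V$ and
$\om_1$ is preserved, (3)$\Rightarrow$(4). Proposition \ref{prop.conv}
gives (4)$\Rightarrow$(1), and Proposition \ref{prop.psp} gives
(1)$\Leftrightarrow$(5).
\end{proof}

The algebras $\cP(\om^\al)/\Fin^{\otimes\al}$, presented by uniform
barriers when $\al$ is infinite, are $\sigma$-closed and are forcing
equivalent to topological Ramsey spaces constructed by Dobrinen
\cite{D1,D2}; see \cite[Section 6]{DH}.

\begin{cor}
Assume $\AD^+$ or $\AD_\bR$. For $2\le\al<\om_1$, forcing with
$\cP(\om^\al)/\Fin^{\otimes\al}$ preserves the perfect set property and
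every strong partition cardinal below $\Theta$. The same is true of each
forcing covered by the first part of Theorem \ref{thm.DH}.
\end{cor}

\begin{example}
Milliken's space of infinite strong subtrees of $2^{<\om}$ is axiomatized
\cite[Chapter 6]{Tod}, and it adds a real, as noted in \cite{UY}. Indeed,
the part of a condition above any of its nodes is again a condition, so
the roots of the trees in $G$ converge to a real not in $V$. By Theorem
\ref{thm.main}, this space destroys $\kappa\to(\kappa)^\om_2$ for every
uncountable $\kappa$, as well as the perfect set property.
\end{example}

\section{Balanced forcings preserving strong partition cardinals}
\label{sec.bal}

In this section and the next we assume $\AD^++V=L(\cP(\bR))$.

\subsection{Local HOD models}
An \emph{$\infty$-Borel code} for a set of reals $A$ is a pair
$(T,\varphi)$, where $T$ is a set of ordinals, such that $x\in A$ iff
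$L[T,x]\models\varphi(T,x)$. We use two theorems of Woodin
\cite[Section 3]{CK}. First, every set is $\OD_S$ for some set of
ordinals $S$. Second, every $\OD_S$ set of reals has an $\OD_S$
$\infty$-Borel code. Taking least codes, we see that for an $\OD_S$
sequence $\langle A_\al:\al<\theta\rangle$ of sets of reals there is a
canonical $\OD_S$ set of ordinals $T$ such that $L[T]$ contains a code
for each $A_\al$.

For a set of ordinals $T$ and a Turing degree $d$, let
\[
M(T,d)=\mathrm{HOD}_T^{L[T,d]},
\]
with its canonical well-order. The use of these models on a cone is due
to Woodin; see \cite{CK}. Call a poset in an inner model of ZFC
\emph{small} if it has rank less than $\om_1^V$. Its power set in that
model is then countable, so generic filters exist in $V$. By
Vop\v{e}nka's theorem, every real in $L[T,d]$ belongs to a small generic
extension of $M(T,d)$. Recall also that the Turing cones generate a
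countably complete ultrafilter.

\begin{lemma}\label{lem.stable}
Let $\cW$ be a countably complete ultrafilter on a set $J$. Let
$\langle(M_i,<_i):i\in J\rangle$ be a family of inner models of ZFC with
well-orders. For each $\delta<\om_1$, the set $V_\delta^{M_i}$ is equal
to one fixed countable set for $\cW$-almost all $i$.
\end{lemma}

\begin{proof}
Each $V_\delta^{M_i}$ is countable, since $\om_1$ is inaccessible in
$M_i$. We use induction on $\delta$; limit stages follow from countable
completeness. Suppose $V_\delta^{M_i}=E$ almost everywhere, and list
$\cP(E)\cap M_i$ as $\langle y^i_\xi:\xi<\theta_i\rangle$ in
$<_i$-increasing order. If $\xi<\theta_i$ almost everywhere, then
$y^i_\xi$ is almost everywhere equal to a fixed $y_\xi\sse E$. The sets
$y_\xi$ are distinct, so there is a least $\xi<\om_1$ with
$\theta_i\le\xi$ almost everywhere. By countable completeness,
$V_{\delta+1}^{M_i}=\{y_\eta:\eta<\xi\}$ almost everywhere.
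\end{proof}

\subsection{Balanced forcings}
A quasi-order $\bP$ on a set of reals is \emph{Suslin} if its domain, its
order and its incompatibility relation are analytic. Let $\bQ$ be a poset
and $\sigma$ a $\bQ$-name for a condition in $\bP$. The pair
$(\bQ,\sigma)$ is \emph{balanced} if the following holds: whenever
$V[H_0]$ and $V[H_1]$ are mutually generic extensions,
$g_j\in V[H_j]$ is $\bQ$-generic over $V$, and $p_j\in V[H_j]$ is a
condition with $p_j\le\sigma^{g_j}$ for $j=0,1$, then $p_0$ and $p_1$ are
compatible. The forcing $\bP$ is \emph{balanced} if for each $p\in\bP$
there is a balanced pair with $\Vdash\sigma\le\check p$. In
\cite[Chapter 5]{LZ}, $\sigma$ may name an analytic set of conditions;
naming a member of that set yields a pair as above.

The next proposition says that a balanced condition over one model works
for almost all models at once.

\begin{proposition}\label{prop.bal}
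Let $\bP$ be as in Theorem \ref{thm.balanced}. Let $\cU$ be a countably
complete ultrafilter on a set $I$ of sets of ordinals. Suppose that $p$
forces $\dot x_{f,\al}\in\check V$ for all $f\in I$ and $\al<\theta$.
Then there is $q\le p$ such that for $\cU$-almost all $f$, the condition
$q$ decides $\dot x_{f,\al}$ for every $\al<\theta$.
\end{proposition}

\begin{proof}
By the separation theorem, fix a Borel set $B$ such that two conditions
are compatible iff their pair belongs to $B$. Let the real $t$ code
$\bP$, $p$ and $B$. Let $A_{f,\al}$ be the set of pairs of conditions
which force distinct values for $\dot x_{f,\al}$. Choose $S$ such that
$t$ and the family $\langle A_{f,\al}\rangle$ are $\OD_S$. For each $f$,
let $T_f$ be the least $\OD_{S,f}$ set of ordinals such that $L[T_f]$
contains $t$ and an $\infty$-Borel code for each $A_{f,\al}$.

For $i=(f,d)$, let $M_i=M(T_f,d)$. Let $\cW$ be the ultrafilter on such
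pairs given by ``for $\cU$-almost all $f$, for a cone of $d$''. It is
countably complete. By Lemma \ref{lem.stable}, the poset
$\mathrm{Col}(\om_1,2^\om)^{M_i}$ and its power set in $M_i$ are almost
everywhere constant. Fix a filter $c$ generic for this common poset, and
put $N_i=M_i[c]$, with the well-order induced by names. Almost
everywhere, $V_{\om_1}\cap N_i$ is a model of
$\mathrm{ZFC}+\mathrm{CH}$. Let $(\bQ_i,\sigma_i)$ be its least balanced
pair below $p$. The $\bQ_i$-generic filters over $N_i$ form a Polish
space. Let
\[
C_i=\{x:(x,\sigma_i^g)\in B\text{ for comeager many }g\}.
\]

\smallskip\noindent\emph{Claim 1. There is a set $C$ such that $C_i=C$ for
$\cW$-almost all $i$.}

The posets $\bQ_i$ need not be bounded in size, but the definitions of
the $C_i$ are. By recursion along the Borel code of $B$, define in $N_i$
an infinitary propositional formula $\psi(B',u)$ about a real $x$, for
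each set $B'$ occurring in the code and each $u\in\bQ_i$. If
$B'=U\times U'$ is basic clopen, then $\psi(B',u)$ is ``$x\in U$'' when
$u\Vdash\sigma_i\in U'$, and is false otherwise. Further, put
\[
\psi\Bigl(\bigcap_nB_n,u\Bigr)=\bigwedge\{\psi(B_n,u):n<\om\},\qquad
\psi(\neg B',u)=\bigwedge\{\neg\psi(B',u'):u'\le u\}.
\]
By induction, using the Baire property, $\psi(B',u)$ defines in $V$ the
set of $x$ such that $(x,\sigma_i^g)\in B'$ for comeager many $g\ni u$.
The conjunctions are applied to sets of formulas, with no indexing by
$\bQ_i$. So the ranks of these formulas are bounded by a countable
$\delta$ depending only on the code of $B$. Thus $C_i$ is defined by a
formula $\psi_i\in V_\delta^{N_i}$. By Lemma \ref{lem.stable} and
countable completeness, $\psi_i$ is almost everywhere constant. This
proves Claim 1. Call $i$ \emph{good} if $c$ is generic over $M_i$ for the
above poset and $C_i=C$.

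\smallskip\noindent\emph{Claim 2. There is $q\le p$ all of whose
extensions lie in $C$.}

Fix a good $i$. Let $g$ be $\bQ_i$-generic over $N_i$, and put
$q=\sigma_i^g$. Let $N'$ be a small generic extension of $N_i[g]$ in
which $\psi_i$ is hereditarily countable, so that $C$ has a Borel code in
$N'$. Suppose $N'\models q'\le q$. By balance, $q'$ is compatible with
$\sigma_i^{g'}$ whenever $g'$ is $\bQ_i$-generic over $N'$. Such $g'$ are
comeager, so $q'\in C$. Hence $N'$ satisfies the $\mathbf\Pi^1_1$
statement that all extensions of $q$ lie in $C$, and so does $V$. This
proves Claim 2.

\smallskip
For $\cU$-almost all $f$, the pair $(f,d)$ is good for a cone of $d$. Fix
such an $f$, and suppose that $q$ does not decide $\dot x_{f,\al}$. Take
$q_0,q_1\le q$ with $(q_0,q_1)\in A_{f,\al}$. Choose a good $i=(f,d)$
such that $d$ computes $q_0$, $q_1$ and a real coding $c$. Some small
generic extension $N'$ of $M_i$ contains all three. By the intermediate
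model theorem, $N'$ is a small generic extension of $N_i$. Since
$q_0,q_1\in C_i$, there is a $\bQ_i$-generic $g$ over $N'$ such that
$\sigma_i^g$ is compatible with both $q_0$ and $q_1$. By absoluteness,
$N'[g]$ contains conditions $s_j\le q_j,\sigma_i^g$ for $j=0,1$. Note
that $(s_0,s_1)\in A_{f,\al}$.

So some small poset in $N_i$ forces the existence of a $\bQ_i$-generic
$g$ over $N_i$ and of conditions $s_0,s_1\le\sigma_i^g$ whose pair
satisfies the $\infty$-Borel code for $A_{f,\al}$. Two mutually generic
filters for this poset give pairs $(s_0,s_1)$ and $(s_0',s_1')$ in
$A_{f,\al}$. By balance, $s_0'$ is compatible with both $s_0$ and $s_1$.
But all three decide $\dot x_{f,\al}$, and $s_0$ and $s_1$ decide it
differently. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.balanced}]
Proposition \ref{prop.bal} with $\cU$ principal shows that $\bP$ is
barren.

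Suppose $\kappa\to(\kappa)^\lambda_\mu$ with parameters as in the
statement; then $\kappa$ is regular and uncountable. We recall the usual
partition measure. For a set of ordinals $y$, let $\Omega(y)$ be the set
of suprema of the consecutive $\om$-blocks of $y$. As
$\lambda=\om\lambda$, this maps $[\kappa]^\lambda$ into itself. Let $\cU$
consist of those $Z\sse[\kappa]^\lambda$ for which there is a club
$D\sse\kappa$ with $\Omega(y)\in Z$ for all $y\in[D]^\lambda$. This
filter is countably complete, by the Coding Lemma and countable choice
for reals. To see that it is an ultrafilter, let $H$ be homogeneous for
the coloring ``$\Omega(y)\in Z$'', and let $D$ be the set of limit points
of $H$ in $\kappa$. If $y\in[D]^\lambda$, then replacing each element of
$y$ by the next element of $H$ gives $y'\in[H]^\lambda$ with
$\Omega(y')=\Omega(y)$. So $D$ witnesses that $Z$ or its complement is in
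$\cU$. Finally, if $D$ witnesses $Z\in\cU$, then
$[\Omega(D)]^\lambda\sse Z$.

Now let $p$ force $\dot c:[\kappa]^\lambda\to\mu$. By Proposition
\ref{prop.bal}, there are $q\le p$ and $H\in[\kappa]^\kappa$ such that
$q$ decides $\dot c(f)$ for all $f\in[H]^\lambda$. In $V$, take
$H'\in[H]^\kappa$ homogeneous for the decided values. By barrenness, $q$
forces that $H'$ is homogeneous for $\dot c$.
\end{proof}

Many balanced forcings can be found in \cite{LZ}. One is the poset of
countable sets of reals which are linearly independent over the
rationals, ordered by reverse inclusion. A balanced pair below $p$ is
obtained by extending $p$ to a Hamel basis and making that basis
countable.

\begin{cor}
If $\AD$ holds in $L(\bR)$, then $L(\bR)$ has a barren extension in which
there is a Hamel basis and $\om_1$ is a strong partition cardinal.
\end{cor}

\section{A barren extension which destroys a partition cardinal}
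\label{sec.counter}

We now prove Theorem \ref{thm.counter}. The forcing adds a subset of
$[\om_1]^\om$ by countable approximations. On its own, that would add a
new subset of $\om_1$. To prevent this, each condition also promises that
no further elements will be taken from a certain small set.

A \emph{precode} is a pair $(w,e)$ where $w$ is a linear order on $\om$
and $e\sse\om$ is cofinal in $w$ and has order type $\om$. If $w$ is a
well-order, then $(w,e)$ \emph{codes} the set $f\in[\om_1]^\om$ of ranks
of members of $e$. For a real $x$, let
\[
K_x=\{f\in[\om_1]^\om: e\in\Delta^1_1(x,w)\text{ for every code }(w,e)
\text{ of }f\}.
\]
Note that $x\le_Ty$ implies $K_x\sse K_y$.

\begin{lemma}\label{lem.K}
\begin{enumerate}
\item $K_x\sse L[x]$. Hence $K_x\cap[\al]^\om$ is countable for each
$\al<\om_1$.
\item If $W\sse[\om_1]^\om$ and $W\cap[\al]^\om$ is countable for each
$\al<\om_1$, then $W\sse K_x$ for some $x$.
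\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $f\in K_x$. Let $w$ be the well-order induced by a bijection
$g:\om\to\sup f$ which is generic over $L[x,f]$. Then $f\in L[x][g]$,
since the corresponding $e$ is in $\Delta^1_1(x,w)$. Some condition
forces over $L[x,f]$ that a name in $L[x]$ equals $\check f$, and so
$f\in L[x]$.

(2) We use a Solovay game. Player I plays a relation $w$ on $\om$. Player
II plays a relation $v$ on $\om$ and sets $e_n\sse\om$ for $n<\om$.
Player II wins if either $w$ is not a well-order, or $v$ is a well-order
of some length $\beta$ at least that of $w$, and each
$f\in W\cap[\beta]^\om$ is the set of $v$-ranks of the members of some
$e_n$. A winning strategy for I would produce a $\mathbf\Sigma^1_1$ set
of well-orders. Their lengths are bounded by some $\beta<\om_1$, and II
defeats the strategy by playing a well-order of length $\beta$ and
listing $W\cap[\beta]^\om$. So II has a winning strategy $x$.

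Let $(w,e)$ code $f\in W$, and let $v,\langle e_n\rangle$ be the response
of $x$ to $w$. Then $e$ is the preimage of some $e_n$ under the unique
isomorphism of $w$ with an initial segment of $v$. This map is
$\Delta^1_1(v,w)$, so $e\in\Delta^1_1(x,w)$.
\end{proof}

\begin{definition}
$\bP$ consists of the pairs $(a,x)$ where $a\sse[\om_1]^\om$ is countable
and $x$ is a real. Put $(b,y)\le(a,x)$ iff
\[
a\sse b,\qquad x\le_Ty,\qquad (b\setminus a)\cap K_x=\emptyset.
\]
\end{definition}

This is a quasi-order, and a descending sequence $(a_n,x_n)$ has the
lower bound $(\bigcup_na_n,\bigoplus_nx_n)$. Moreover,
\begin{equation}\label{eq.compat}
(b\setminus b')\cap K_{y'}=(b'\setminus b)\cap K_y=\emptyset
\quad\Longrightarrow\quad(b\cup b',y\oplus y')\le(b,y),(b',y').
\end{equation}

Represent $a$ by a sequence of precodes, in which the ill-founded ones
stand for nothing. The conditions then form a Borel set of reals. The
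inclusion $a\sse b$ says that each precode listed for $a$ is ill-founded
or isomorphic to one listed for $b$. The third clause says that each
precode listed for $b$ is ill-founded, or is isomorphic to one listed for
$a$, or has an isomorphic copy $(w,e)$ with $e\notin\Delta^1_1(x,w)$. So
the order is $\Sigma^1_1$. From now on conditions are identified with
these reals.

\begin{proposition}\label{prop.cbarren}
$\bP$ is barren.
\end{proposition}

\begin{proof}
Let $p=(a,x_0)$ force that $\dot h$ is a function from $\theta$ into $V$.
Let $A_\al$ be the set of pairs of conditions below $p$ which force
distinct values for $\dot h(\al)$. Choose a set of ordinals $T$ such that
$L[T]$ contains $p$ and an $\infty$-Borel code for each $A_\al$. Let
\[
W=\{f\in[\om_1]^\om:f\in M(T,d)\text{ for a cone of }d\}.
\]
By Lemma \ref{lem.stable}, $W\cap[\beta]^\om$ is countable for each
$\beta<\om_1$. By Lemma \ref{lem.K}, there is $x\ge_Tx_0$ with
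$W\sse K_x$. We claim that $q=(a,x)$ decides $\dot h(\al)$ for every
$\al$.

If not, take $q_0=(b_0,y_0)$ and $q_1=(b_1,y_1)$ below $q$ with
$(q_0,q_1)\in A_\al$. The set $(b_0\cup b_1)\setminus a$ is countable and
disjoint from $W$. So it is disjoint from $M(T,d)$ for a cone of $d$. Fix
$d$ in this cone which computes $q_0$ and $q_1$, and let $M=M(T,d)$. Then
$q_0$ and $q_1$ lie in a small generic extension of $M$. Hence some small
poset in $M$ forces the existence of a pair of conditions which satisfies
the code for $A_\al$, and such that no member of their first coordinates
outside $a$ belongs to $M$.

Take mutually generic filters $H$ and $H'$ for this poset, giving pairs
$(s_0,s_1)$ and $(s_0',s_1')$ in $A_\al$. Let $(b,y)$ be one of
$s_0,s_1$, and let $s_0'=(b',y')$. Since $a\sse b'$, we have
\[
b\setminus b'\sse b\setminus a\sse M[H]\setminus M,\qquad
K_{y'}\sse L[y']\sse M[H'].
\]
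As $M[H]\cap M[H']=M$, it follows that
$(b\setminus b')\cap K_{y'}=\emptyset$. Symmetrically,
$(b'\setminus b)\cap K_y=\emptyset$. By \eqref{eq.compat}, $s_0'$ is
compatible with both $s_0$ and $s_1$. This is impossible, since $s_0'$
decides $\dot h(\al)$, and $s_0$ and $s_1$ decide it differently.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.counter}]
Let $G\sse\bP$ be generic, and color $f\in[\om_1]^\om$ according to
whether it belongs to $A=\bigcup\{a:(a,x)\in G\}$. An infinite
homogeneous set would have a homogeneous subset $H$ of order type $\om$,
and $H\in V$ by Proposition \ref{prop.cbarren}.

Fix $H\in[\om_1]^\om$ in $V$ and a condition $(a,x)$. By Lemma
\ref{lem.K}(1), there are distinct $f_0,f_1\in[H]^\om$ outside
$a\cup K_x$. By Lemma \ref{lem.K}(2), there is $y\ge_Tx$ with
$f_1\in K_y$. Then $(a\cup\{f_0\},y)$ extends $(a,x)$ and forces
$f_0\in A$ and $f_1\notin A$. By genericity, $H$ is not homogeneous.
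\end{proof}

\section{Further directions and open problems}

Our proofs use more than $\AD$, through Proposition \ref{prop.RU} and
through $\infty$-Borel codes. They also use $\kappa<\Theta$ to choose
homogeneous sets. We have not removed either assumption.

\begin{question}
Does Theorem \ref{thm.main} follow from $\AD+\DC_\bR$? Does clause (3)
extend to partition cardinals $\kappa\ge\Theta$?
\end{question}

The forcing of Section \ref{sec.counter} has an analytic order, but its
incompatibility relation is only given as coanalytic. This leaves one
case between Theorems \ref{thm.balanced} and \ref{thm.counter}.

\begin{question}
Assume $\AD+V=L(\bR)$. Does every barren Suslin forcing preserve the
strong partition property of $\om_1$?
\end{question}

\end{document}
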